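\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage[hypertexnames=false]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{alg}{Algorithm}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Grid-drawings of complete bipartite graphs in small cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that $K_{n,n}$ has a crossing-free grid-drawing in $[m]^3$ with $m=O(n^{5/6}\log^{1/6}n)$. Pach, Thiele, and T\'oth asked for the smallest such $m$ in 1997, and the best previous upper bound was $O(n)$. We also show that for every $D\le n$ some $D$-degenerate graph on $n$ vertices needs volume $\Omega(D^2n/\log^2 n)$. This matches the upper bound of Balogh and White up to logarithmic factors.
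\end{abstract}

\maketitle

\section{Introduction}

In a three-dimensional \emph{grid-drawing} of a graph, the vertices occupy distinct points of $\mathbb{Z}^3$, each edge is the segment between its endpoints, and

\begin{enumerate}[(i)]
\item the interior of an edge contains no vertex;
\item the interiors of different edges are disjoint.
\end{enumerate}

\noindent Write $[m]=\{0,1,\ldots,m-1\}$. The \emph{volume} of a drawing is the least value of $m_1m_2m_3$ for which a translate of the drawing lies in the box $[m_1]\times[m_2]\times[m_3]$. All logarithms are natural.

\medskip

Cohen, Eades, Lin, and Ruskey~\cite{CELR} proved that every graph on $n$ vertices fits in a cube of side $O(n)$, and that for $K_n$ all three sides must be $\Omega(n)$. Much smaller boxes suffice for sparse graphs~\cite{BW,DJMMUW,DW04,DW06}. Among dense graphs, the basic example that needs less room than $K_n$ is $K_{n,n}$. Pach, Thiele, and T\'oth~\cite{PTT} showed that its minimum volume is $\Theta(n^2)$, attained in an $O(\sqrt n)\times O(\sqrt n)\times O(n)$ box. This box still has a side of linear length, and they asked for the smallest $m=m(n)$ such that $K_{n,n}$ has a grid-drawing in $[m]^3$. The question was raised again by Balogh and White~\cite[Problem 2]{BW}. The results just quoted give
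\[ \Omega(n^{2/3})\le m(n)\le O(n), \]
and to our knowledge neither order of magnitude has been improved. Our main result halves the gap between the exponents.

\begin{theorem}\label{cubeThm}
The graph $K_{n,n}$, and hence every bipartite graph on $n$ vertices, has a grid-drawing in $[m]^3$ with $m=O(n^{5/6}\log^{1/6}n)$.
\end{theorem}

The usual constructions all stop at a linear side. A subset of $[m]^3$ with no four coplanar points has at most $3m$ elements. Reduction modulo a prime $p=O(m)$ does no better, even if one only forbids coplanar tuples with two points from each class, because a line in $\mathbb F_p^3$ lies in just $p+1$ planes. Uniformly random placements fail too: when $n$ is much larger than $m$, a typical axis-parallel grid plane receives a copy of $K_{3,3}$.

Our construction is deterministic. It also applies to unequal classes and to boxes of other shapes.

\begin{theorem}\label{boxThm}
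There is an absolute constant $C$ with the following property. Let $t\ge s\ge2$ and $m_1,m_2,m_3\le s$ be positive integers with
\[ m_1m_2m_3\ge Cs^2\sqrt{t\log t}. \]
Then $K_{s,t}$ has a grid-drawing in $[m_1]\times[m_2]\times[m_3]$.
\end{theorem}

Theorem~\ref{cubeThm} is the case $s=t=n$ and $m_1=m_2=m_3$. Another consequence is that, once the volume exceeds $n^{5/2+o(1)}$, we know up to a constant factor which boxes accommodate $K_{n,n}$.

\begin{cor}\label{shapeCor}
Let $n\ge3$ and $m_1\le m_2\le m_3$, and suppose that $m_1m_2m_3\ge Cn^{5/2}\sqrt{\log n}$. If $m_1\ge2$ and $m_1m_2\ge8n$, then $K_{n,n}$ has a grid-drawing in $[m_1]\times[m_2]\times[m_3]$. If $m_1=1$ or $m_1m_2<n$, then it has none.
\end{cor}

A graph is \emph{$D$-degenerate} if each of its subgraphs has minimum degree at most $D$. Let $\vol(n,D)$ be the least $N$ such that every $D$-degenerate graph on $n$ vertices has a grid-drawing of volume at most $N$. Balogh and White~\cite{BW} proved that $\vol(n,D)=O(D^2n\log n)$, and asked whether the dependence on $D$ can be improved~\cite[Problem 1]{BW}. The edge bound of Bose, Czyzowicz, Morin, and Wood~\cite{BCMW} gives $\vol(n,D)=\Omega(Dn)$, and cliques give $\Omega(D^3)$. We show that the factor $D^2$ is needed in the entire range of $D$.

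\begin{theorem}\label{lowerThm}
For all $n\ge2$ and $1\le D\le n$ we have $\vol(n,D)=\Omega(D^2n/\log^2n)$. If $\varepsilon>0$ is fixed and $D\le n^{1/2-\varepsilon}$, then $\vol(n,D)=\Omega(D^2n)$, and this bound holds even for bipartite graphs.
\end{theorem}

To prove Theorem~\ref{boxThm} we put one vertex class in a lattice plane with a long normal vector. The other class goes in a small cluster far from that plane, at points whose lattice distances from the plane are distinct primes. Divisibility forces any plane through two points of each class to have a short normal vector. Few such planes meet the cluster, so we can afford to delete every point of the first class that lies on one of them. Section~\ref{planeSec} contains the facts about planes, and Section~\ref{drawingSec} assembles the drawings. Theorem~\ref{lowerThm} is proved in Section~\ref{lowerSec}, and Section~\ref{openSec} lists the remaining questions.

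\section{Planes through tuples of grid points}\label{planeSec}

We begin with two observations that relate drawings to coplanar tuples.

\begin{lemma}\label{criterion}
Let $A,B\subseteq\mathbb Z^3$ be disjoint finite sets, each of size at least two. If no plane contains two points of $A$ and two points of $B$, then the segments from $A$ to $B$ form a grid-drawing of $K_{|A|,|B|}$.
\end{lemma}

\begin{proof}
Two intersecting edges with four distinct endpoints lie in a common plane. Any other violation of (i) or (ii) gives three collinear vertices, two from one class and one from the other. These are coplanar with any further vertex of the latter class.
\end{proof}

Let $P\subseteq\mathbb Z^3$ be finite. An \emph{obstacle} is a set of one or two segments with endpoints in $P$, of one of the following kinds: a single segment with a point of $P$ in its interior, or the two diagonals of a strictly convex planar quadrilateral. A graph on $P$ is a grid-drawing exactly when its edge set contains no obstacle.

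\begin{lemma}\label{parallel}
If $a,a',b,b'\in P$ are distinct and $aa'$ is parallel to $bb'$, then $\{ab,ab',a'b,a'b'\}$ contains an obstacle.
\end{lemma}

\begin{proof}
If the four points are not collinear, take the diagonals of the trapezoid they span. Otherwise at most three of the four segments join points that are consecutive among these four, so one of them has a point of $P$ in its interior.
\end{proof}

An integer vector is \emph{primitive} if the greatest common divisor of its entries is $1$. We will twice use the following estimate, in which $x,y$ are positive integers and the sum is over primes:
\begin{equation}\label{coprime}
\#\{(i,j)\colon 1\le i\le x,\ 1\le j\le y,\ \gcd(i,j)=1\}\ge xy\Big(1-\sum_{\ell}\ell^{-2}\Big)\ge \frac{xy}2 .
\end{equation}

The next lemma is the key to the construction. Given a basis $f_1,f_2,f_3$ of the lattice $\mathbb Z^3$, the \emph{level} $\lambda(b)$ of a point $b\in\mathbb Z^3$ is the coefficient of $f_3$ in $b$.

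\begin{lemma}\label{primeLemma}
Let $a,a'$ be distinct points of $\{if_1+jf_2\colon i,j\in[h]\}$, and let $b,b'\in\mathbb Z^3$ have coprime levels. If a plane with primitive normal $\nu$ contains $a,a',b,b'$, then $|\langle\nu,f_1\rangle|<h$ and $|\langle\nu,f_2\rangle|<h$.
\end{lemma}

\begin{proof}
Let $\alpha,\beta,\gamma$ be the inner products of $\nu$ with $f_1,f_2,f_3$. Since $\nu$ is primitive, $\alpha\mathbb Z+\beta\mathbb Z+\gamma\mathbb Z=\mathbb Z$. The equation $\langle\nu,b-a\rangle=0$ shows that $\gamma\lambda(b)\in\alpha\mathbb Z+\beta\mathbb Z$, and likewise $\gamma\lambda(b')\in\alpha\mathbb Z+\beta\mathbb Z$. The two levels are coprime, so $\gamma\in\alpha\mathbb Z+\beta\mathbb Z$. Hence $\gcd(\alpha,\beta)=1$.

Write $a-a'=if_1+jf_2$, where $|i|,|j|<h$ and $(i,j)\ne(0,0)$. Then $\alpha i+\beta j=0$, so $(i,j)$ is a nonzero integer multiple of $(\beta,-\alpha)$. The claim follows.
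\end{proof}

We now choose the basis. Let $h,q_1,q_2,q_3$ be integers with $2\le q_i\le h$, put $Q=q_1q_2q_3$, and let
\[ f_1=(q_1,-1,0),\qquad f_2=(0,q_2,-1),\qquad f_3=(1,0,0). \]
These vectors have determinant $1$, and the corresponding level is
\[ \lambda(x,y,z)=x+q_1y+q_1q_2z. \]
The two vertex classes will be taken from the sets
\begin{equation}\label{sets}
\begin{aligned}
\mathcal A&=\{if_1+jf_2\colon i,j\in[h]\}=\{(q_1i,\ q_2j-i,\ -j)\colon i,j\in[h]\},\\
\mathcal B&=[q_1]\times[q_2]\times\{4q_3h,\ldots,8q_3h-1\}.
\end{aligned}
\end{equation}
All $h^2$ points of $\mathcal A$ have level $0$, while $\lambda$ maps $\mathcal B$ bijectively onto the integers in $[4Qh,8Qh)$.

\begin{prop}\label{fewBad}
Suppose that the levels of the points of $B\subseteq\mathcal B$ are pairwise coprime and lie in an interval of length $L$. Let $X$ be the set of points of $\mathcal A$ that lie on some plane containing two points of $\mathcal A$ and two points of $B$. Then
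\[ |X|\le\frac{75h^4}{Q}\Big(6+\frac LQ\Big). \]
\end{prop}

\begin{proof}
For $\nu\in\mathbb Z^3$ put
\[ \|\nu\|=\max\{q_1|\nu_1|,\,q_2|\nu_2|\},\qquad \alpha=\langle\nu,f_1\rangle=q_1\nu_1-\nu_2,\qquad \beta=\langle\nu,f_2\rangle=q_2\nu_2-\nu_3 . \]
Call $\nu$ \emph{admissible} if $\nu\neq0$ and $2q_3|\nu_3|\le\|\nu\|$. For such a vector $\|\nu\|>0$, and both $|\nu_2|$ and $|\nu_3|$ are at most $\|\nu\|/2$. Therefore
\begin{equation}\label{comparable}
\max\{|\alpha|,|\beta|\}\ge\|\nu\|/2\qquad\text{for admissible }\nu .
\end{equation}
Call $\nu$ \emph{short} if it is admissible and $\|\nu\|\le2h$. The number of short vectors is at most
\begin{equation}\label{shortCount}
\Big(\frac{4h}{q_1}+1\Big)\Big(\frac{4h}{q_2}+1\Big)\Big(\frac{2h}{q_3}+1\Big)\le\frac{75h^3}{Q}.
\end{equation}

Consider a plane through distinct points $a,a'\in\mathcal A$ and $b,b'\in B$. As $\lambda(b)\neq0$, the points $a,a',b$ are not collinear, so the plane has a primitive integer normal $\nu$. By~\eqref{sets}, the vector $w=b-a$ satisfies $|w_1|\le q_1h$, $|w_2|\le q_2h$, and $w_3\ge4q_3h$. From $\langle\nu,w\rangle=0$ we get
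\[ 4q_3h|\nu_3|\le q_1h|\nu_1|+q_2h|\nu_2|\le2h\|\nu\|, \]
so $\nu$ is admissible. By Lemma~\ref{primeLemma} and~\eqref{comparable}, it is short. Thus every $a\in X$ satisfies $\langle\nu,a\rangle=\langle\nu,b\rangle$ for some short $\nu$ and some $b\in B$.

Now fix a short $\nu$. The third coordinate of $b\in B$ is $\lfloor\lambda(b)/(q_1q_2)\rfloor$, so it varies over $B$ by at most $L/(q_1q_2)+1$. The numbers $\langle\nu,b\rangle$ with $b\in B$ therefore lie in an interval $I$ of length at most
\[ q_1|\nu_1|+q_2|\nu_2|+\Big(\frac{L}{q_1q_2}+1\Big)|\nu_3|\le\frac{\|\nu\|}{2}\Big(5+\frac LQ\Big). \]
For $a=if_1+jf_2$ we have $\langle\nu,a\rangle=\alpha i+\beta j$. If $|\alpha|\ge\|\nu\|/2$, then for each $j$ at most $6+L/Q$ values of $i$ put this number in $I$. Otherwise~\eqref{comparable} gives the same bound with the roles of $i$ and $j$ exchanged. So $\nu$ accounts for at most $h(6+L/Q)$ points of $X$. Multiplying by~\eqref{shortCount} completes the proof.
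\end{proof}

\section{Arithmetic grid-drawings}\label{drawingSec}

We first recall the construction of Pach, Thiele, and T\'oth~\cite{PTT}, in the form needed for Corollary~\ref{shapeCor}. It is the closest precursor of ours, since it also relies on coprimality.

\begin{prop}\label{lineProp}
If $n,m_1,m_2\ge2$, $m_1m_2\ge8n$, and $m_3>n$, then $K_{n,n}$ has a grid-drawing in $[m_1]\times[m_2]\times[m_3]$.
\end{prop}

\begin{proof}
Let $B=\{(0,0,z)\colon1\le z\le n\}$. By~\eqref{coprime}, the box contains at least $(m_1-1)(m_2-1)/2\ge n$ points $(x,y,0)$ with $x,y$ positive and coprime. Let $A$ consist of $n$ of them. A plane through two points of $B$ contains the $z$-axis, and so contains at most one point of $A$. Apply Lemma~\ref{criterion}.
\end{proof}

In this drawing one class is collinear, which forces a side of length at least $n$. The following algorithm has no such restriction.

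\begin{alg}\rm\label{mainAlg}~
\begin{enumerate}[1:]
\item \textbf{Input:} integers $s,t,m_1,m_2,m_3$ as in Theorem~\ref{boxThm}.
\item Put $h=\lceil\sqrt{2s}\,\rceil$ and $q_i=\lfloor m_i/(10h)\rfloor$ for $i=1,2,3$. Define $Q$, $\lambda$, $\mathcal A$, and $\mathcal B$ as in Section~\ref{planeSec}.
\item Find $t$ primes in $[4Qh,8Qh)$ that lie in an interval of length $12t\log t$. Let $B$ be the set of points of $\mathcal B$ having these levels.
\item Delete from $\mathcal A$ every point that lies on a plane through two points of $\mathcal A$ and two points of $B$. Let $A$ consist of $s$ of the remaining points.
\item \textbf{Output:} the vertex classes $A$ and $B$.
\end{enumerate}
\end{alg}

In the setting of Theorem~\ref{cubeThm}, and ignoring constants and logarithms, $B$ fills a cube of side $n^{1/3}$. There are about $n^{1/2}$ short normals, and each of them costs about $n^{1/2}$ points of $\mathcal A$.

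\begin{proof}[Proof of Theorem~\ref{boxThm}]
We check that Algorithm~\ref{mainAlg} can be carried out when $C$ is a sufficiently large constant. Put $\tau=\sqrt{t\log t}$. The hypotheses give
\[ C\tau\le m_i\le s\qquad\text{for }i=1,2,3. \]
In particular $s$ and $t$ are large, so $2s\le h^2\le4s$ and $h\le2\tau$. It follows that $2\le q_i\le h$ and $q_i\ge m_i/(20h)$. With $C'=C/128000$ we obtain
\begin{equation}\label{Qbound}
Q\ge\frac{Cs^2\tau}{(20h)^3}\ge C'h\tau .
\end{equation}

\emph{Step 3.} Let $Z=4Qh$. Then $Z\le4h^4\le64t^2\le t^3$, and $Z\ge8C's\tau\ge6\tau^2$ by~\eqref{Qbound}. By the prime number theorem, the number of primes in $[Z,2Z)$ is at least
\[ \frac{Z}{2\log Z}\ge\frac{Z}{6\log t}\ge t . \]
From these primes we can form at least $Z/(12\tau^2)$ disjoint blocks of $t$ consecutive primes. The blocks span disjoint subintervals of $[Z,2Z)$, so one of them spans an interval of length at most $12\tau^2=12t\log t$.

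\emph{Step 4.} Apply Proposition~\ref{fewBad} with $L=12\tau^2$. By~\eqref{Qbound} and $h\le 2\tau$, the proportion of $\mathcal A$ that is deleted is at most
\[ \frac{450h^2}{Q}+\frac{900h^2\tau^2}{Q^2}\le\frac{900}{C'}+\frac{900}{(C')^2}\le\frac12 . \]
So at least $h^2/2\ge s$ points remain.

\emph{The output.} The sets $A$ and $B$ are disjoint, and no plane contains two points of each. By Lemma~\ref{criterion} they give a grid-drawing of $K_{s,t}$. By~\eqref{sets}, every vertex $(x,y,z)$ satisfies
\[ 0\le x<q_1h,\qquad -h<y<q_2h,\qquad -h<z<8q_3h . \]
Since $10q_ih\le m_i$, a translate of the drawing lies in $[m_1]\times[m_2]\times[m_3]$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{shapeCor}]
The drawing exists by Theorem~\ref{boxThm} if $m_3\le n$, and by Proposition~\ref{lineProp} if $m_3>n$. For the converse, $m_1=1$ is impossible because $K_{n,n}$ is not planar. If $m_1m_2<n$, then each class has two vertices on a line parallel to the $z$-axis, and Lemma~\ref{parallel} gives an obstacle.
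\end{proof}

\section{Probabilistic lower bounds}\label{lowerSec}

There are only $n^{O(n)}$ ways to place $n$ vertices in a box of polynomial volume. To prove Theorem~\ref{lowerThm}, we show that for each placement in a small box, a random graph is too unlikely to avoid all obstacles. Counting arguments of this kind have been used for other drawing parameters, for example by Bar\'at, Matou\v sek, and Wood~\cite{BMW}, and were suggested for grid-drawings by Dujmovi\'c, Morin, and Sheffer~\cite{DMS}. We treat small and large $D$ separately.

For $D\le\sqrt n$ we use the following crossing lemma.

\begin{theorem}[Dujmovi\'c, Morin, and Sheffer~\cite{DMS}]\label{crossingLemma}
There is a constant $c_0>0$ with the following property. If a straight-line graph has its vertices in a grid box of volume at most $N$, has $x\ge8N$ edges, and has no vertex in the interior of an edge, then it has at least $c_0(x^2/N)\log(x/N)$ crossing pairs of edges.
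\end{theorem}

We combine it with a count of independent sets, based on the maximum-degree ordering of Kleitman and Winston~\cite{KW}.

\begin{lemma}\label{independent}
Let $0<\delta<1$ and $M,R>0$. Let $\Gamma$ be a graph on at most $M$ vertices in which every induced subgraph on $x\ge R$ vertices has maximum degree at least $\delta x$. For $k\ge1$, the number of independent sets of size $k$ in $\Gamma$ is at most
\[ (1-\delta)^{\binom k2}\frac{(M+R_k)^k}{k!},\qquad\text{where }R_k=R\big((1-\delta)^{1-k}-1\big). \]
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=1$ being trivial. Order the vertices by repeatedly removing one of maximum degree. A vertex with $x$ successors is nonadjacent to at most $(1-\delta)x+\delta R$ of them. Indeed, this follows from the hypothesis if $x+1\ge R$, and from $x<R$ otherwise. Classify the independent sets by their first vertex, and apply the induction hypothesis to its nonadjacent successors. Since $\delta R+R_{k-1}=(1-\delta)R_k$, the number of independent sets of size $k$ is at most
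\[ \sum_{x=0}^{|V(\Gamma)|-1}(1-\delta)^{\binom{k-1}2}\frac{\big((1-\delta)(x+R_k)\big)^{k-1}}{(k-1)!}\le(1-\delta)^{\binom k2}\int_0^M\frac{(x+R_k)^{k-1}}{(k-1)!}\,dx , \]
which gives the claim.
\end{proof}

\begin{prop}\label{sparseProp}
There is a constant $c>0$ such that for all integers $n\ge2$ and $1\le D\le\sqrt n$, some $D$-degenerate bipartite graph on $2n$ vertices has no grid-drawing of volume at most
\[ N=cD^2n\,\frac{\log(2n/D^2)}{\log n}. \]
\end{prop}

\begin{proof}
Let $c=\min\{c_0/100,1/3200\}$. Put $k=Dn$, $M=n^2$, and $\Lambda=\log(2n/D^2)$, so that $0<\Lambda\le\log(2n)\le\min\{2\log n,k\}$. Fix two labelled classes of $n$ vertices, and let $\mathcal G$ be the family of bipartite graphs in which every vertex of the first class has degree $D$. These graphs are $D$-degenerate and have $k$ edges.

Since $D^2\le n$, we have $\binom nD\ge n^D/(2\cdot D!)$. Also, $k!/(D!)^n$ is the largest of at most $(k+1)^n$ multinomial coefficients whose sum is $n^k$. Hence
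\begin{equation}\label{manyGraphs}
|\mathcal G|=\binom nD^n\ge(2k+2)^{-n}\frac{M^k}{k!}\ge n^{-4n}\frac{M^k}{k!}.
\end{equation}

Suppose that every member of $\mathcal G$ has a drawing of volume at most $N$. Then $k<8N$ by Theorem~\ref{crossingLemma}. Set
\[ R=\sqrt{MN},\qquad \delta=\frac{100n\log n}{k^2}=\frac{100c\Lambda}{N}. \]
From $N/M\le2cD^2/n=4ce^{-\Lambda}$ and $k<8N$ we get
\begin{equation}\label{parameters}
\frac NR=\frac RM\le\frac{e^{-\Lambda/2}}{16},\qquad \delta k\le\frac\Lambda4,\qquad\delta\le\frac14 .
\end{equation}

Fix a placement of the $2n$ vertices in a box of volume at most $N$. Let $\Gamma$ be the graph whose vertices are the segments between the two classes that have no placed point in their interior, with two segments adjacent if they cross. By Theorem~\ref{crossingLemma} and~\eqref{parameters}, any $x\ge R$ vertices of $\Gamma$ induce a subgraph of average degree at least $c_0x\Lambda/N\ge\delta x$. So Lemma~\ref{independent} applies, and~\eqref{parameters} gives
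\[ R_k\le R(e^{2\delta k}-1)\le2\delta kRe^{2\delta k}\le\delta kM/8 . \]
A member of $\mathcal G$ for which this placement is a grid-drawing is an independent set of size $k$ in $\Gamma$. The number of these is at most
\[ \frac{M^k}{k!}\exp\Big(-\frac{\delta k^2}4+\frac{\delta k^2}8\Big)\le n^{-12n}\frac{M^k}{k!}. \]
As $N\le n^2$, there are at most $N^3N^{2n}\le n^{7n}$ choices of box and placement. Thus $|\mathcal G|\le n^{-5n}M^k/k!$, contradicting~\eqref{manyGraphs}.
\end{proof}

When $D$ is much larger than $\sqrt n$, the target volume exceeds the number of pairs of vertices, and Theorem~\ref{crossingLemma} no longer applies. We find obstacles instead by slicing the box into parallel planes in many ways.

\begin{prop}\label{denseProp}
Let $n\ge80$ and $0<p\le1$, and let $F\ge p^{-2}$ be an integer. Let $P$ be a set of $n$ points in a grid box of volume at most $10^{-6}n^3/F$. Join each pair of points independently with probability $p$. The result is a grid-drawing with probability at most
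\[ \exp\big(-\min\{p^2n^2,\ pn\sqrt F\}/6400\big). \]
\end{prop}

\begin{proof}
If there are $T$ obstacles no two of which share a segment, then the probability is at most $e^{-p^2T}$. Let the box be $[m_1]\times[m_2]\times[m_3]$ with $m_1\le m_2\le m_3$, and put $S=n/40$.

Suppose first that $m_2>S$. Then $m_1\le n/(20F)$, so at least $n^2/(2m_1)-n/2\ge9nF$ pairs of points have equal first coordinates. Among the corresponding segments take a maximal family of obstacles no two of which share a segment. The unused segments form a plane graph in each plane $x=\text{const}$, so there are at most $3n$ of them. The family therefore has at least $3nF$ members. This suffices, because $p^2F\ge p\sqrt F$.

Now assume $m_2\le S$. Consider the integer vectors $\nu$ with $1\le\nu_1\le S/m_1$, $1\le\nu_2\le S/m_2$, $0\le\nu_3\le S/m_3$, and $\gcd(\nu_1,\nu_2)=1$. They are pairwise nonparallel, and by~\eqref{coprime} there are at least $S^3/(8m_1m_2m_3)\ge F$ of them. Fix a set $\mathcal N$ of $F$ such vectors.

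For each $\nu\in\mathcal N$, the box is covered by at most $3S+1\le n/10$ planes with normal $\nu$. Splitting the points of each plane into groups of five, with at most four left over, yields at least $n/10$ disjoint groups. Five coplanar points contain either three collinear points or the vertices of a strictly convex quadrilateral, by Klein's observation~\cite{ES}. Choose an obstacle $O$ within each group and record the entry $(\nu,O)$. There are at least $nF/10$ entries, and obstacles recorded with the same $\nu$ have no common endpoint.

For a direction $v$, taken up to sign, let $f(v)$ be the number of $\nu\in\mathcal N$ orthogonal to $v$. Call $v$ \emph{heavy} if $f(v)>2\sqrt F$. At most one $\nu\in\mathcal N$ is orthogonal to two given directions, so any $j$ distinct directions satisfy $\sum f(v)\le F+\binom j2$. This inequality fails for $\lceil\sqrt F\rceil$ heavy directions. Hence there are fewer than $\sqrt F$ of them, and
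\begin{equation}\label{heavy}
\sum_{v\text{ heavy}}f(v)\le2F .
\end{equation}

\emph{Case (i): at least $nF/20$ entries contain a segment of heavy direction.} By~\eqref{heavy}, at least $n/40$ of these entries have the same normal $\nu$ and the same heavy direction $v$. This gives at least $n/40$ parallel segments with distinct endpoints. Lemma~\ref{parallel} provides an obstacle between each two of them, and no two of these obstacles share a segment. Their number is at least $\binom{\lceil n/40\rceil}{2}\ge n^2/6400$, as required.

\emph{Case (ii): at least $nF/20$ entries contain no segment of heavy direction.} Each segment appears in at most $2\sqrt F$ of these entries. Keep $T\ge nF/40$ of them whose obstacles have the same size.

If that size is one, then there are at least $T/(2\sqrt F)$ distinct one-segment obstacles, and the probability is at most $\exp(-pn\sqrt F/80)$.

If the size is two, then the $T$ obstacles are distinct, since each determines its plane. Janson's inequality~\cite[Theorem 2.18]{JLR} bounds the probability that none is present by $\exp(-\mu^2/\overline\Delta)$. Here $\mu=p^2T$, and $\overline\Delta$ is the sum of $p^{|O\cup O'|}$ over ordered pairs of these obstacles sharing a segment, including $O=O'$. We have $\overline\Delta\le T(p^2+4\sqrt Fp^3)\le5Tp^3\sqrt F$, and so $\mu^2/\overline\Delta\ge pn\sqrt F/200$.
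\end{proof}

\begin{proof}[Proof of Theorem~\ref{lowerThm}]
The function $\vol(n,D)$ is nondecreasing in both variables, and we may assume that $n$ is large. Let $K$ be a large constant. If $D\le K\sqrt{n\log n}$, apply Proposition~\ref{sparseProp} with $n'=\lfloor n/2\rfloor$ and $D'=\min\{D,\lfloor\sqrt{n'}\rfloor\}$. This gives
\[ \vol(n,D)=\Omega\big((D')^2n/\log n\big)=\Omega(D^2n/\log^2n). \]
If $D\le n^{1/2-\varepsilon}$, then $D'=D$ and $\log(2n'/D^2)\ge\varepsilon\log n$, so the same proposition gives the second assertion of the theorem.

If $D>K\sqrt{n\log n}$, put $p=D/(2n)$ and $F=\lceil(K\log n)^2/p^2\rceil$. Let $G$ be the random graph on $n$ vertices with edge probability $p$. By Chernoff's bound, $G$ has maximum degree at most $D$ with probability $1-o(1)$. Put
\[ N=10^{-6}n^3/F=\Omega(D^2n/\log^2n). \]
There are at most $n^{4n}$ ways to choose a box of volume at most $N$ and place the vertices in it. By Proposition~\ref{denseProp}, if $K$ is large enough then each placement is a grid-drawing of $G$ with probability at most $n^{-5n}$. Hence some $D$-degenerate graph on $n$ vertices has no grid-drawing of volume at most $N$.
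\end{proof}

\section{Open problems}\label{openSec}

\begin{enumerate}[1.]\setlength{\itemsep}{5pt}
\item We have not determined the order of $m(n)$, and the lower bound remains $\Omega(n^{2/3})$. Is $m(n)=n^{5/6+o(1)}$? Even a proof that $m(n)/n^{2/3}\to\infty$ would be of interest, since it would show that $K_{n,n}$ cannot have optimal volume and bounded aspect ratio at the same time.

\item Graphs of bounded chromatic number have drawings of volume $O(n^2)$~\cite{PTT}. Do they fit in cubes of side $o(n)$? The two classes play different roles in Algorithm~\ref{mainAlg}, so it does not apply directly to more colors.

\item Can the factor $\log^2n$ in Theorem~\ref{lowerThm} be removed when $D\ge\sqrt n$? Complete graphs show that it can when $D=\Omega(n)$.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{BW} J. Balogh and E. P. White, \emph{Grid-drawings of graphs in three-dimensions}, arXiv:2404.02369 (2024).

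\bibitem{BMW} J. Bar\'at, J. Matou\v sek, and D. R. Wood, \emph{Bounded-degree graphs have arbitrarily large geometric thickness}, Electron. J. Combin. \textbf{13} (2006), R3.

\bibitem{BCMW} P. Bose, J. Czyzowicz, P. Morin, and D. R. Wood, \emph{The maximum number of edges in a three-dimensional grid-drawing}, J. Graph Algorithms Appl. \textbf{8} (2004), 21--26.

\bibitem{CELR} R. F. Cohen, P. Eades, T. Lin, and F. Ruskey, \emph{Three-dimensional graph drawing}, Algorithmica \textbf{17} (1997), 199--208.

\bibitem{DJMMUW} V. Dujmovi\'c, G. Joret, P. Micek, P. Morin, T. Ueckerdt, and D. R. Wood, \emph{Planar graphs have bounded queue-number}, J. ACM \textbf{67} (2020), Article 22.

\bibitem{DMS} V. Dujmovi\'c, P. Morin, and A. Sheffer, \emph{Crossings in grid drawings}, Electron. J. Combin. \textbf{21} (2014), P1.41.

\bibitem{DW04} V. Dujmovi\'c and D. R. Wood, \emph{Three-dimensional grid drawings with sub-quadratic volume}, in Towards a Theory of Geometric Graphs, Contemp. Math. \textbf{342}, Amer. Math. Soc., 2004, 55--66.

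\bibitem{DW06} V. Dujmovi\'c and D. R. Wood, \emph{Upward three-dimensional grid drawings of graphs}, Order \textbf{23} (2006), 1--20.

\bibitem{ES} P. Erd\H os and G. Szekeres, \emph{A combinatorial problem in geometry}, Compositio Math. \textbf{2} (1935), 463--470.

\bibitem{JLR} S. Janson, T. \L uczak, and A. Ruci\'nski, \emph{Random Graphs}, Wiley, 2000.

\bibitem{KW} D. J. Kleitman and K. J. Winston, \emph{On the number of graphs without $4$-cycles}, Discrete Math. \textbf{41} (1982), 167--172.

\bibitem{PTT} J. Pach, T. Thiele, and G. T\'oth, \emph{Three-dimensional grid drawings of graphs}, in Graph Drawing (GD '97), Lecture Notes in Comput. Sci. \textbf{1353}, Springer, 1997, 47--51.

\end{thebibliography}

\end{document}
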